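\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[The first critical field by averaging over circles]{The first critical field in the 3D Ginzburg-Landau model by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
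\subjclass[2020]{35Q56, 35J50, 82D55}
\keywords{Ginzburg-Landau, first critical field, vorticity estimate, isoflux problem}

\begin{document}
\begin{abstract}
Rom\'an proved that minimizers of the three-dimensional Ginzburg-Landau energy have no vortices when the applied field is below an explicit value $H_{c_1}^0$ by a margin of order $\log|\log\ve|$. We give a short proof that needs no ball construction, no approximation of the vorticity by curves, and no clearing-out theorem. It consists in averaging flux quantization over circles with the help of Plancherel's theorem. We also prove the upper bound $H_{c_1}\leq H_{c_1}^0+O(1)$ when the problem defining $H_{c_1}^0$ has an optimal curve, and we show by an example that this bound is false in general.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and background}
A type-II superconductor expels a weak magnetic field, but lets a stronger one through along thin filaments called \emph{vortices}. In the Ginzburg-Landau theory, its equilibrium states are the minimizers of
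$$
GL_\ve(u,A)=\frac12\int_\Omega|\nabla_Au|^2+\frac1{2\ve^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A-H_\ex|^2 .
$$
In this expression
\begin{itemize}
\item the sample $\Omega\subset\R^3$ is a bounded simply connected domain, with connected $C^2$ boundary (see Remark \ref{rem:boundary}) and outer normal $\nu$;
\item $u:\Omega\to\CC$ is the order parameter, whose zeros are the vortices;
\item $A:\R^3\to\R^3$ is the magnetic potential, and $\nabla_A=\nabla-iA$;
\item $H_\ex=h_\ex H_{0,\ex}$ is the applied field, of strength $h_\ex\geq0$;
\item $\ve>0$ is a small material constant.
\end{itemize}
The \emph{first critical field} $H_{c_1}$ is the strength at which vortices appear. To avoid presupposing that there is a single transition, we define it as the infimum of those $h_\ex$ for which some global minimizer vanishes somewhere in $\Omega$.

In two dimensions, $H_{c_1}$ was determined by Sandier and Serfaty \cite{SS,SSbook}. In three dimensions, its leading order was identified by Alama, Bronsard, and Montero \cite{ABM} for a ball, and by Baldo, Jerrard, Orlandi, and Soner \cite{BJOS} in general. Rom\'an \cite{Rom} proved a lower bound with an error $O(\log|\log\ve|)$, below which minimizers are uniformly close to $1$ in modulus. Finer expansions under nondegeneracy assumptions were obtained in \cite{RSS1,RSS2}, and the model with pinning was treated in \cite{DR,RomUp,DRY}.

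The proofs of Rom\'an's lower bound that we know of, including the most recent one \cite{DRY}, depend on two substantial results. The first is the approximation of the vorticity by a polyhedral current \cite{RomEps}, which combines a well-chosen grid, minimal connections, and the ball construction of \cite{Jer,San}. The second is a clearing-out theorem up to the boundary, such as Chiron's \cite{Chi}, which relies on monotonicity formulas. Our purpose is to do without both.

\subsection{Main results}
We keep the setting of \cite{Rom}. The field $H_{0,\ex}\in L^2_\loc(\R^3,\R^3)$ is divergence-free and $\|H_{0,\ex}\|_{L^2(\Omega)}=1$. It may depend on $\ve$, but is bounded in $C^{0,\beta}(\Omega)$ for some $\beta\in(0,1]$. We write $H_{0,\ex}=\curl A_{0,\ex}$ with $A_{0,\ex}\in H^1_\loc$, and minimize over $u\in H^1(\Omega,\CC)$ and $A\in h_\ex A_{0,\ex}+H_{\curl}$, where
$$
H_{\curl}=\{A\in H^1_\loc(\R^3,\R^3)\ |\ \curl A\in L^2(\R^3,\R^3)\}.
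$$
In $\Omega$, each potential has a Hodge decomposition $A=\curl B_A+\nabla\phi_A$, with $\diver B_A=0$ in $\Omega$ and $B_A\times\nu=0$ on $\partial\Omega$. Let $A_0$ minimize
$$
J(A)=\frac12\int_\Omega|\curl B_A|^2+\frac12\int_{\R^3}|\curl A-H_{0,\ex}|^2
$$
over $A_{0,\ex}+H_{\curl}$, and set $B_0=B_{A_0}$ and $\phi_0=\phi_{A_0}$. The vortexless configuration $(e^{ih_\ex\phi_0},h_\ex A_0)$ has energy $h_\ex^2J(A_0)$. Finally, let $X$ be the class of simple oriented Lipschitz curves in $\Omega$ that are loops or join two distinct points of $\partial\Omega$. Denoting length by $|\Gamma|$, we set
\begin{equation}\label{isoflux}
\|B_0\|_*=\sup_{\Gamma\in X}\frac1{|\Gamma|}\int_\Gamma B_0,\qquad H_{c_1}^0=\frac{|\log\ve|}{2\|B_0\|_*}.
\end{equation}

Our first result is \cite[Theorem 1.2]{Rom}, with explicit rates in place of $o(1)$. The numbering of \cite{Rom} always refers to its first arXiv version.

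\begin{theorem}\label{thm:below}
There are $\ve_0,K_0,C>0$ such that, if $\ve<\ve_0$ and $h_\ex\leq H_{c_1}^0-K_0\log|\log\ve|$, then every global minimizer $(u,A)$ of $GL_\ve$ satisfies
\begin{equation}\label{conclusion}
\begin{gathered}
h_\ex^2J(A_0)-C\ve^2|\log\ve|^8\leq GL_\ve(u,A)\leq h_\ex^2J(A_0),\\
\|1-|u|\|_{L^\infty(\Omega)}\leq C\ve^{\frac12}|\log\ve|^5 .
\end{gathered}
\end{equation}
In particular, $u$ has no zeros.
\end{theorem}

The second result locates $H_{c_1}$.

\begin{theorem}\label{thm:Hc1}
As $\ve\to0$,
$$
H_{c_1}^0-K_0\log|\log\ve|\leq H_{c_1}\leq H_{c_1}^0+o(|\log\ve|).
$$
If $H_{0,\ex}$ is independent of $\ve$ and the supremum in \eqref{isoflux} is attained, then $H_{c_1}\leq H_{c_1}^0+K_1$ for small $\ve$, with $K_1$ independent of $\ve$.
\end{theorem}

The supremum is attained, for instance, for a ball in a uniform field \cite[Proposition 4.1]{Rom}; see also \cite[Theorem 1]{RSS1}. In \cite[Theorem 1.3]{Rom} the bound $H_{c_1}\leq H_{c_1}^0+K_1$ is stated with no such hypothesis. We do not prove that statement, because it is false.

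\begin{theorem}\label{thm:example}
There are a ball $\Omega$, a smooth field $H_{0,\ex}$ independent of $\ve$, and $c>0$ such that $H_{c_1}\geq H_{c_1}^0+c|\log\ve|^{1/5}$ for all small $\ve$.
\end{theorem}

The gap in \cite{Rom} is that the $O(1)$ term in the energy of the test configuration depends on a nearly optimal curve, which changes with $\ve$. As far as we recall, the journal version of \cite{Rom} assumes attainment, and \cite{RomUp} assumes nearly optimal curves of bounded length. That attainment can fail was observed in \cite{RSS1}, with an example on a torus. Theorem \ref{thm:example} shows that this failure affects $H_{c_1}$.

\smallskip
The proofs rest on one inequality between the vorticity and a free energy,
$$
\mu(u,A)=\curl\big((iu,\nabla_Au)+A\big),\qquad E(u,A)=\int_\Omega e,
$$
where $(\cdot,\cdot)$ is the real scalar product of $\CC$ and
$$
e=\frac12|\nabla_Au|^2+\frac1{4\ve^2}(1-|u|^2)^2+\frac14|\curl A|^2 .
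$$
Only half of the magnetic energy is included in $e$. The other half will serve in Theorem \ref{thm:example}.

\begin{theorem}\label{thm:vorticity}
There are $\ve_0,C>0$ such that, for $\ve<\ve_0$ and every $(u,A)\in H^1(\Omega,\CC)\times H^1(\Omega,\R^3)$ with $|u|\leq1$,
$$
\int_\Omega\mu(u,A)\cdot B_0\leq\frac{2\|B_0\|_*}{k\,(|\log\ve|-5\log|\log\ve|-C)}\,E(u,A)
$$
with $k=1$. If $u$ is continuous and has no zeros in $\Omega$, one may take $k=2$.
\end{theorem}

The idea is as follows. The flux $\Phi$ of $\mu$ through a disc is nearly a multiple of $2\pi$, so that $2\pi|\Phi|\leq\Phi^2$ up to a small error. We integrate this over all centers and radii, with the weight $r^{-3}$. The left-hand side gives $|\log\ve|$ times the vorticity, and Plancherel's theorem bounds the right-hand side by the energy, with the sharp constant. Vortices never have to be located. Moreover, the inequality has no additive error. It therefore forces the excess energy of a minimizer down to almost $\ve^2$, and at that level linear elliptic estimates exclude zeros.

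Several ingredients are borrowed. The field $B_0$ and the energy-splitting are from \cite{Rom}. Lemma \ref{lem:quant} is a variant of Jerrard's estimate on circles \cite{Jer}, and reducing to parallel planes is familiar from \cite{JS}. Lemma \ref{lem:planch} is a Fourier form of the Fefferman-de la Llave decomposition \cite{FdL,HS} for the planar logarithmic kernel; we have not seen it applied to vortex lower bounds. Lemma \ref{lem:dual} uses Ma\~n\'e's action potential \cite{Man} to connect \eqref{isoflux} with a dual norm of the kind used in \cite{BJOS}. Smoothing by averaged pull-backs goes back to de Rham. The passage from small potential energy to $|u|\approx1$ is as in \cite{BBH}, and the Biot-Savart test configuration is a simplified form of those in \cite{RSS2,RomUp}. We prove all of these in the form needed, and quote only classical linear theory.

\subsection*{Outline of the paper}
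Section \ref{sec:prelim} fixes notation and splits the energy. Theorem \ref{thm:vorticity} is proved in Section \ref{sec:vort}, Theorem \ref{thm:below} in Section \ref{sec:below}, and Theorem \ref{thm:Hc1} in Section \ref{sec:Hc1}. Appendix \ref{sec:example}, on which nothing else depends, contains the proof of Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and standard facts}
We abbreviate
$$
L=|\log\ve|,\qquad \de=L^{-2},\qquad h=h_\ex,\qquad \lambda=\|B_0\|_*,\qquad Z=\curl B_0 .
$$
The field $Z$ is divergence-free and tangent to $\partial\Omega$, hence orthogonal to gradients in $L^2(\Omega)$. Throughout, $\ve$ is small, and $c,C>0$ depend only on $\Omega$ and on the H\"older exponent and bound of $H_{0,\ex}$.

For a configuration $(u,A)$ with $|u|\leq1$, we let
$$
j=(iu,\nabla_Au),\qquad a=j+A,\qquad\mu=\curl a,\qquad I=\int_\Omega a\cdot Z=\int_\Omega\mu\cdot B_0 .
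$$
In any direct orthonormal frame, with $D_l=\partial_l-iA_l$, one has $\mu_3=2(iD_1u,D_2u)+(1-|u|^2)(\curl A)_3$. Hence
\begin{equation}\label{pointwise}
|j|^2\leq2e,\qquad|\mu|\leq2e .
\end{equation}
Configurations smooth on $\overline\Omega$ with $|u|\leq1$ are dense: extend, project $u$ onto the closed unit disc, and mollify. Along this approximation $a$, $\mu$, and $e$ converge in $L^1$. If $u$ is continuous without zeros, the approximations eventually have no zeros in any given compact subset of $\Omega$.

We use two elliptic estimates, valid for $1<p<\infty$. If $G\in L^p(\Omega,\R^3)$ is divergence-free, and $G\cdot\nu=0$ or $G\times\nu=0$ on $\partial\Omega$, then \cite{AS}
\begin{equation}\label{divcurl}
\|G\|_{W^{1,p}}\leq C_p\|\curl G\|_{L^p}.
\end{equation}
If $-\Delta v=g$ in $\Omega$ and $\partial_\nu v=0$ on $\partial\Omega$ in the weak sense, then \cite[Chapter 2]{Gri}
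\begin{equation}\label{neumann}
\|v\|_{W^{2,p}}\leq C_p(\|g\|_{L^p}+\|v\|_{L^p}).
\end{equation}

\subsection{The field $B_0$}
Modulo gradients, $J$ is strictly convex and coercive, so $A_0$ exists and $B_0$ is unique. With $W=\curl A_0-H_{0,\ex}\in L^2(\R^3)$, the Euler-Lagrange equation is
\begin{equation}\label{EL}
\int_\Omega Z\cdot A+\int_{\R^3}W\cdot\curl A=0\qquad\text{for all }A\in H_{\curl}.
\end{equation}

\begin{lemma}\label{lem:B0}
We have $\|Z\|_{C^{0,1/2}(\overline\Omega)}+\|B_0\|_{C^{0,1/2}(\overline\Omega)}\leq C$ and $c\leq\lambda\leq C$.
\end{lemma}
\begin{proof}
By \eqref{divcurl}, $\frac12\|Z\|_{L^2}^2\leq J(A_{0,\ex})\leq C$. Since $\diver W=0$ and $\curl W=-Z\mathbf 1_\Omega$ in $\R^3$, Sobolev's inequality gives $\|W\|_{L^6}\leq C\|Z\|_{L^2}$. Now $\curl Z=H_{0,\ex}+W$ in $\Omega$, so \eqref{divcurl} bounds $Z$, and then $B_0$, in $W^{1,6}\subset C^{0,1/2}$. In particular $\lambda\leq C$.

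Suppose that $\lambda\to0$ along a sequence of applied fields. The flux of $Z$ through every disc then tends to $0$, so $Z\to0$ uniformly by equicontinuity. Thus $H_{0,\ex}=\curl Z-W\to0$ as distributions in $\Omega$. This is incompatible with the H\"older bound and $\|H_{0,\ex}\|_{L^2(\Omega)}=1$.
\end{proof}

\begin{remark}\label{rem:boundary}
The connectedness of $\partial\Omega$ is implicit in \cite{Rom}, since otherwise $B_0$ is not unique. Theorems \ref{thm:below} and \ref{thm:vorticity} do not depend on it. Their proofs use only the bounds on $Z$, the continuity of $B_0$, and $\lambda\geq c$, and these hold for any choice of $B_0$.
\end{remark}

\subsection{Energy-splitting}
Write $u=e^{ih\phi_0}u'$ and $A=hA_0+A'$, so that $|\nabla_Au|=|\nabla_{A'}u'-ihZu'|$ and $\curl A-H_\ex=\curl A'+hW$. We expand the two squares and apply \eqref{EL} to $A'$. This gives
\begin{multline}\label{split}
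GL_\ve(u,A)-h^2J(A_0)=E(u',A')-hI(u',A')\\
+\frac14\int_\Omega|\curl A'|^2+\frac12\int_{\R^3\setminus\Omega}|\curl A'|^2-\frac{h^2}2\int_\Omega(1-|u|^2)|Z|^2 .
\end{multline}

\section{The vorticity estimate}\label{sec:vort}
\subsection{Two facts about circles}
Along a curve, $\oint$ denotes the circulation of a vector field, or the integral of a function with respect to arc length.

\begin{lemma}\label{lem:quant}
Let $(u,A)$ be smooth with $|u|\leq1$, and let $\mathcal C\subset\Omega$ be a circle of radius at least $\ve$. Then
$$
\dist\Big(\oint_{\mathcal C}a,\ 2\pi k\ZZ\Big)\leq C\ve\oint_{\mathcal C}e
$$
with $k=1$. If $\mathcal C$ bounds a closed disc in $\Omega$ where $u\neq0$, one may take $k=2$.
\end{lemma}
\begin{proof}
Suppose first that $|u|\geq\frac12$ on $\mathcal C$. Writing locally $u=|u|e^{i\varphi}$, we have
$$
|a-\nabla\varphi|=(1-|u|^2)|\nabla\varphi-A|\leq2(1-|u|^2)|\nabla_Au|\leq C\ve e .
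$$
The circulation of $\nabla\varphi$ belongs to $2\pi\ZZ$, and is $0$ if $u\neq0$ on the disc.

In the remaining case it suffices to show that $\ve\oint e\geq c$, since the left-hand side is at most $2\pi$. If $|u|\leq\frac34$ on all of $\mathcal C$, this follows from the potential term. If not, $|u|$ takes every value in $[\frac12,\frac34]$, and $\ve\oint e\geq c\oint(1-|u|^2)|\nabla|u||\geq c$.
\end{proof}

Given a unit vector $n$, let $D_r(x)$ be the disc with center $x$, radius $r$, and normal $n$.

\begin{lemma}\label{lem:planch}
For every $G\in L^2(\R^3,\R^3)$,
$$
\int_0^\infty\int_{\R^3}\Big(\oint_{\partial D_r(x)}G\Big)^2dx\,\frac{dr}{r^3}\leq2\pi^2\int_{\R^3}|G|^2 .
$$
\end{lemma}
\begin{proof}
The map $G\mapsto\oint_{\partial D_r(\cdot)}G$ is a convolution. Let $\xi'$ be the projection of the frequency $\xi$ onto $n^\perp$, and choose axes along $\xi'$, $n\times\xi'$, and $n$. The Fourier multiplier is then
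$$
\int_0^{2\pi}e^{ir|\xi'|\cos\theta}(-\sin\theta,\cos\theta,0)\,r\,d\theta=\big(0,\,2\pi ir\mathcal J_1(r|\xi'|),\,0\big),
$$
where $\mathcal J_m$ denotes the Bessel function of order $m$. The identity $(\mathcal J_0^2+\mathcal J_1^2)'=-2\mathcal J_1^2/s$ gives $\int_0^\infty\mathcal J_1(s)^2\,ds/s=\frac12$. Plancherel's theorem concludes the proof.
\end{proof}

\subsection{The mass of the averaged vorticity}
For $x$ in $\Omega_\de=\{x\in\Omega\ |\ \dist(x,\partial\Omega)>\de\}$, let $\bar a(x)$ and $\bar\mu(x)=\curl\bar a(x)$ be the means of $a$ and $\mu$ over the ball $\BB(x,\de)$.

\begin{proposition}\label{prop:mass}
With $(u,A)$ and $k$ as in Theorem \ref{thm:vorticity},
$$
\int_{\Omega_\de}|\bar\mu|\leq\frac{2E}{k(L-5\log L-C)} .
$$
\end{proposition}
\begin{proof}
Set $R=L^{-4}$. Fix $x_0\in\Omega_\de$, and let $\BB\supset\BB'\supset\BB''$ be the balls centered at $x_0$ with radii $\de$, $\de-R$, and $\de-2R$. We claim that
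\begin{equation}\label{ball}
m:=\Big|\int_\BB\mu\Big|-2\int_{\BB\setminus\BB''}e\ \leq\ \frac{2+C/L}{k(L-5\log L)}\int_\BB e .
\end{equation}
By density we may assume that $(u,A)$ is smooth. Choose $n$ so that $\int_\BB\mu\cdot n=|\int_\BB\mu|$. For $x\in\BB'$ and $r\leq R$, the disc $D_r(x)$ lies in $\BB$, and we let
$$
\Phi_r(x)=\int_{D_r(x)}\mu\cdot n=\oint_{\partial D_r(x)}a .
$$

\step{Step 1. Lower bound at each radius.}
By Fubini's theorem, $\int_{\BB'}\Phi_r=\pi r^2\int_\BB w\,\mu\cdot n$, where $w(y)\in[0,1]$ is the fraction of $D_r(y)$ contained in $\BB'$. As $w=1$ on $\BB''$, \eqref{pointwise} gives $\pi r^2m\leq\int_{\BB'}|\Phi_r|$.

For $\kappa>0$ and $t\in\R$ one has $\kappa|t|\leq t^2+\kappa\dist(t,\kappa\ZZ)$. Indeed, this is clear if $|t|\geq\kappa$, and otherwise $|t|(\kappa-|t|)\leq\kappa\min(|t|,\kappa-|t|)$. We take $\kappa=2\pi k$ and $t=\Phi_r(x)$, integrate over $\BB'$, and use Lemma \ref{lem:quant}. For $\ve\leq r\leq R$ we obtain
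\begin{equation}\label{oneradius}
2\pi^2k\,r^2m\leq\int_{\BB'}\Phi_r^2+C\ve r\int_\BB e .
\end{equation}

\step{Step 2. Integration over the radii.}
Since $a=j+A$, Stokes' theorem and the Cauchy-Schwarz inequality give
$$
\Phi_r(x)^2\leq\Big(1+\frac1L\Big)\Big(\oint_{\partial D_r(x)}j\Big)^2+(1+L)\pi r^2\int_{D_r(x)}|\curl A|^2 .
$$
Lemma \ref{lem:planch} with $G=j\mathbf 1_\BB$, together with \eqref{pointwise}, then yields
$$
\int_0^R\int_{\BB'}\Phi_r^2\,\frac{dr}{r^3}\leq\Big(4\pi^2\Big(1+\frac1L\Big)+CLR^2\Big)\int_\BB e\leq\Big(4\pi^2+\frac CL\Big)\int_\BB e .
$$
We now integrate \eqref{oneradius} against $r^{-3}dr$ over $(\ve L,R)$. The last term contributes at most $CL^{-1}\int_\BB e$, and $\log(R/(\ve L))=L-5\log L$. This proves \eqref{ball}.

\step{Step 3. Integration over the balls.}
Divide \eqref{ball} by $|\BB|$ and integrate over $x_0\in\Omega_\de$. Since $|\BB\setminus\BB''|/|\BB|\leq6R/\de=6L^{-2}$, we find
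$$
\int_{\Omega_\de}|\bar\mu|\leq\Big(\frac{2+C/L}{k(L-5\log L)}+\frac{12}{L^2}\Big)E,
$$
which implies the result.
\end{proof}

\subsection{Duality}
The inequality
\begin{equation}\label{allcurves}
\int_\gamma B_0\leq\lambda|\gamma|
\end{equation}
holds for every Lipschitz curve $\gamma$ in $\overline\Omega$, simple or not, that is closed or has both ends on $\partial\Omega$. To see this, push $\gamma$ slightly into $\Omega$, inscribe a polygon, join its ends (if any) to $\partial\Omega$ by short segments, and put the vertices in general position. In three dimensions the resulting curve belongs to $X$, and its length and circulation are as close as we wish to those of $\gamma$.

\begin{lemma}\label{lem:dual}
For every vector field $b$ smooth on $\overline\Omega$, we have $\int_\Omega b\cdot Z\leq\lambda\int_\Omega|\curl b|$.
\end{lemma}
\begin{proof}
Let $f(x)$ be the supremum of $\int_\gamma B_0-\lambda|\gamma|$ over Lipschitz curves in $\overline\Omega$ going from $\partial\Omega$ to $x$. By \eqref{allcurves}, $f=0$ on $\partial\Omega$. Appending a segment $[x,y]\subset\overline\Omega$ in either direction shows that $f$ is finite and that
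$$
\Big|f(y)-f(x)-\int_{[x,y]}B_0\Big|\leq\lambda|y-x| .
$$
So $f$ is Lipschitz and $|B_0-\nabla f|\leq\lambda$ almost everywhere. Integrating by parts, we get $\int_\Omega b\cdot Z=\int_\Omega\curl b\cdot(B_0-\nabla f)\leq\lambda\int_\Omega|\curl b|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vorticity}}
\begin{proof}
In view of Proposition \ref{prop:mass}, of $\lambda\geq c$, and of $\de=L^{-2}$, it is enough to show that
\begin{equation}\label{transfer}
I\leq\lambda(1+C\de)\int_{\Omega_\de}|\bar\mu|+C\de E .
\end{equation}
We may assume that $(u,A)$ is smooth on $\overline\Omega$. Fix $V\in C_c^\infty(\R^3,\R^3)$ with $V\cdot\nu\leq-2$ on $\partial\Omega$. For $|z|\leq1$ and $0<t\leq\de$, the map
$$
\Psi_{t,z}(x)=x+t(V(x)+z)
$$
is a diffeomorphism of $\R^3$ that sends $\overline\Omega$ into $\Omega$, and $|D\Psi_{t,z}-\mathrm{Id}|\leq C\de$. In particular, $\Psi=\Psi_{\de,0}$ sends $\overline\Omega$ into $\Omega_\de$.

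Write $\Psi^*a=D\Psi^T(a\circ\Psi)$ for the pull-back, and let $b=\Psi^*\bar a$. Since $\curl b=(\det D\Psi)\,D\Psi^{-1}(\bar\mu\circ\Psi)$, Lemma \ref{lem:dual} gives
$$
\int_\Omega b\cdot Z\leq\lambda(1+C\de)\int_{\Omega_\de}|\bar\mu| .
$$
On the other hand, $b$ is the mean of $\Psi_{\de,z}^*a$ over $|z|\leq1$, and by the chain rule
$$
\partial_t\Psi_{t,z}^*a=\nabla\big[(a\circ\Psi_{t,z})\cdot(V+z)\big]+D\Psi_{t,z}^T\big[(\mu\circ\Psi_{t,z})\times(V+z)\big].
$$
The gradient is orthogonal to $Z$. Hence $|\int_\Omega(b-a)\cdot Z|\leq C\de\int_\Omega|\mu|\leq C\de E$, and \eqref{transfer} follows.
\end{proof}

\section{Global minimizers below \texorpdfstring{$H_{c_1}^0$}{Hc1}}\label{sec:below}
A global minimizer satisfies $|u|\leq1$, since otherwise $u/\max(1,|u|)$ would have less energy. For a minimizer, the symbols $j,a,\mu,E,I$ will always refer to the pair $(u',A')$ of \eqref{split}.

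\begin{proposition}\label{prop:alt}
Let $h\leq2H_{c_1}^0$ and let $(u,A)$ be a global minimizer. Then $u$ is continuous, and either \eqref{conclusion} holds or
\begin{equation}\label{vortexcase}
E>0\qquad\text{and}\qquad(1-CL^{-2})E+\frac14\int_\Omega|\curl A'|^2\leq hI .
\end{equation}
\end{proposition}
\begin{proof}
\step{Step 1. The energy.}
By minimality, the left-hand side of \eqref{split} is at most $0$. Since $h\leq CL$, its last term is at most $C\ve L^2E^{1/2}$ in absolute value. If $E>\ve^2L^8$, this is at most $CL^{-2}E$, and \eqref{vortexcase} follows. If $E\leq\ve^2L^8$, the first line of \eqref{conclusion} follows from \eqref{split}, because $hI\leq3E$ by Theorem \ref{thm:vorticity}.

\step{Step 2. The modulus.}
Let $\tilde A=\curl B_{A'}$, $v=e^{-i\phi_{A'}}u'$, and $Y=\tilde A+hZ$. In $\Omega$, the pair $(v,Y)$ is gauge equivalent to $(u,A)$, and $Y$ is divergence-free and tangent to the boundary. Minimality with respect to $v$ therefore gives
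$$
-\Delta v=g:=\ve^{-2}v(1-|v|^2)-2iY\cdot\nabla v-|Y|^2v\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega .
$$
Suppose that $E\leq\ve^2L^8$. By \eqref{divcurl}, $\|\tilde A\|_{H^1}\leq CE^{1/2}$, so that
$$
\|Y\|_{L^6}\leq CL,\qquad\|\nabla v\|_{L^2}\leq CE^{\frac12},\qquad\|\ve^{-2}(1-|v|^2)\|_{L^2}\leq2L^4 .
$$
Thus $\|g\|_{L^{3/2}}\leq CL^4$, and \eqref{neumann} gives $\|\nabla v\|_{L^3}\leq CL^4$. It follows that $\|g\|_{L^2}\leq CL^5$, and \eqref{neumann} now gives $\|v\|_{C^{0,1/2}}\leq C\|v\|_{H^2}\leq CL^5$. Without the assumption on $E$, the same two steps still show that $v$, and hence $u$, is continuous.

Let $s=\|1-|v|\|_{L^\infty}$. By the H\"older bound, $1-|v|\geq s/2$ on the intersection of $\Omega$ with a ball of radius $cs^2L^{-10}$ centered in $\overline\Omega$. Therefore
$$
cs^8L^{-30}\leq\int_\Omega(1-|v|^2)^2\leq4\ve^4L^8,
$$
and $s\leq C\ve^{1/2}L^5$.
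\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
By Lemma \ref{lem:B0} we can fix $K_0$ with $\lambda K_0\geq3$. Then $2\lambda h\leq L-6\log L$, and Theorem \ref{thm:vorticity} gives
$$
hI\leq\frac{L-6\log L}{L-5\log L-C}\,E\leq\Big(1-\frac1L\Big)E .
$$
This rules out \eqref{vortexcase}, so \eqref{conclusion} holds.
\end{proof}

\section{The first critical field}\label{sec:Hc1}
We call $\Gamma\in X$ \emph{regular} if it is a $C^2$ embedded loop, or a $C^2$ embedded arc that is transversal to $\partial\Omega$ at both ends. Constants $C_\Gamma$ may also depend on $\Gamma$.

\begin{proposition}\label{prop:upper}
Let $\Gamma$ be regular. There is $K_\Gamma$ such that, for small $\ve$, if
$$
h\leq\frac32H_{c_1}^0\qquad\text{and}\qquad2h\int_\Gamma B_0\geq|\Gamma|L+K_\Gamma,
$$
then every global minimizer vanishes somewhere in $\Omega$.
\end{proposition}
\begin{proof}
\step{Step 1. Minimizers without zeros.}
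For such a minimizer, Theorem \ref{thm:vorticity} with $k=2$ gives $hI\leq\frac45E$. By Proposition \ref{prop:alt}, its energy is $h^2J(A_0)+o(1)$. It is thus enough to find a configuration with energy at most $h^2J(A_0)-1$.

\step{Step 2. A vortex along $\Gamma$.}
If $\Gamma$ is an arc, close it up in the connected set $\R^3\setminus\overline\Omega$. In either case we have a $C^2$ embedded loop $\gamma$, parametrized by arc length. Its Biot-Savart field
$$
U(x)=\frac12\int\frac{\dot\gamma(s)\times(x-\gamma(s))}{|x-\gamma(s)|^3}\,ds
$$
satisfies $\curl U=2\pi\gamma$ in the sense of distributions. Away from $\gamma$ we therefore have $U=\nabla\varphi$, with $\varphi$ defined modulo $2\pi$.

Let $d=\dist(x,\gamma)$, and let $\gamma(0)$ be a point nearest to $x$. For small $d$ and $|s|$,
$$
|x-\gamma(s)|^2=d^2+s^2+O(ds^2+|s|^3),\qquad|\dot\gamma(s)\times(x-\gamma(s))|\leq d+O(d|s|+s^2).
$$
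Since $\frac12\int_\R d\,(d^2+s^2)^{-3/2}ds=1/d$, we deduce that $|U|\leq1/d+C_\Gamma(1+|\log d|)$ in $\Omega$. By transversality, $|\Omega\cap\{d<t\}|\leq\pi|\Gamma|t^2+C_\Gamma t^3$ for $t>0$. Hence $v=\min(d/\ve,1)e^{i\varphi}$ satisfies
$$
E(v,0)\leq\frac12\int_{\Omega\cap\{d>\ve\}}\frac{dx}{d^2}+C_\Gamma\leq\pi|\Gamma|L+C_\Gamma .
$$
Moreover, $I(v,0)=\int_\Omega|v|^2U\cdot Z=\int_\Omega U\cdot Z+O(\ve)$. Because $B_0\times\nu=0$, we have $\curl(B_0\mathbf 1_\Omega)=Z\mathbf 1_\Omega$ in $\R^3$. Testing $\curl U=2\pi\gamma$ against mollifications of $B_0\mathbf 1_\Omega$ gives $\int_\Omega U\cdot Z=2\pi\int_\Gamma B_0$. By \eqref{split},
$$
GL_\ve(e^{ih\phi_0}v,hA_0)-h^2J(A_0)\leq\pi|\Gamma|L-2\pi h\int_\Gamma B_0+C_\Gamma\leq C_\Gamma-\pi K_\Gamma,
$$
which is at most $-1$ if $K_\Gamma$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hc1}]
The lower bound is contained in Theorem \ref{thm:below}.

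\step{Step 1. The general upper bound.}
Rounding the corners of polygons shows that regular curves suffice in \eqref{isoflux}. By Lemma \ref{lem:B0}, the possible fields $B_0$ form a relatively compact subset of $C^0(\overline\Omega)$. Given a small $\sigma>0$, there is therefore a finite list of regular curves, independent of $\ve$, one of which satisfies $\int_\Gamma B_0\geq(\lambda-\sigma)|\Gamma|$. Proposition \ref{prop:upper} yields $H_{c_1}\leq L/(2(\lambda-\sigma))+C_\sigma$ for small $\ve$. Hence $H_{c_1}\leq H_{c_1}^0+o(L)$.

\step{Step 2. Optimal curves are regular.}
Let $\Gamma$ attain the supremum, and let $\gamma$ be its arc length parametrization. By \eqref{allcurves}, it maximizes $\int_\gamma B_0-\lambda|\gamma|$. The first variation in a direction $\xi$ vanishing near the ends gives
$$
\int Z(\gamma)\cdot(\xi\times\dot\gamma)-\lambda\,\dot\gamma\cdot\dot\xi\ ds=0,
$$
that is, $\lambda\ddot\gamma=Z(\gamma)\times\dot\gamma$. So $\gamma$ is $C^2$, up to its ends.

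If $\gamma(0)\in\partial\Omega$, replace $\gamma|_{[0,s]}$ by a shortest segment from $\partial\Omega$ to $\gamma(s)$. Since $B_0$ is continuous and normal to $\partial\Omega$, the circulation changes by $o(s)$. Maximality gives $\dist(\gamma(s),\partial\Omega)\geq s-o(s)$, which means that $\dot\gamma(0)=-\nu$. The other end is treated in the same way. Thus $\Gamma$ is regular, and Proposition \ref{prop:upper} gives $H_{c_1}\leq H_{c_1}^0+K_\Gamma/(2\lambda|\Gamma|)$.
\end{proof}

\appendix
\section{Failure of the upper bound without an optimal curve}\label{sec:example}
We choose the applied field so that a vortex must wind around a torus with slope close to $\sqrt2$. Such a vortex has to be long, and its magnetic energy then delays its appearance.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\step{Step 1. The applied field.}
Let $\Omega=\BB(0,10)$. On the shell $N\subset\Omega$ described by
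$$
x=\big((5+\rho\cos\theta_2)\cos\theta_1,\ (5+\rho\cos\theta_2)\sin\theta_1,\ \rho\sin\theta_2\big),\qquad1<\rho<3,
$$
let $T=\partial_{\theta_1}x+\sqrt2\,\partial_{\theta_2}x$ and $\tau=T/|T|$. Fix $\chi\in C_c^\infty((1,3),[0,1])$ equal to $1$ exactly at $\rho=2$, and let $B=\chi(\rho)\tau$, extended by zero. Solve $\Delta\psi=\diver B$ in $\R^3$ with $\nabla\psi\in L^2$, and set
$$
H_{0,\ex}=\curl\curl B+B-\nabla\psi .
$$
This field is smooth and divergence-free. We do not normalize it, since that would only multiply $H_{c_1}$ and $H_{c_1}^0$ by the same constant.

The potential $A_0=\curl B$ satisfies \eqref{EL}, with $Z=\curl B$ and $W=\nabla\psi-B$, so it minimizes $J$. Hence $B_0-B$ is the gradient of a function vanishing on $\partial\Omega$, and $B$ may replace $B_0$ in \eqref{isoflux} and \eqref{allcurves}. As $|B|\leq1$, we have $\lambda\leq1$. Following an integral curve of $\tau$ on $\{\rho=2\}$ for a long time and closing it by a segment shows that $\lambda=1$.

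Let $K=c_0L^{1/5}$ and $\eta=K/L$, where $c_0\in(0,1)$ will be fixed at the end; the constants $C$ below do not depend on it. We show that, for small $\ve$ and $h\leq\frac12(L+K)$, no minimizer satisfies \eqref{vortexcase}. By Proposition \ref{prop:alt}, this proves the theorem. Suppose that one does. By interior regularity, $(u',A')$ is smooth in $\Omega$ after a change of gauge.

\step{Step 2. Size of the vorticity.}
Let $M=\int_{\Omega_\de}|\bar\mu|$ and $S=\int_{\Omega_\de}\bar\mu\cdot B\leq M$. Since $B$ is smooth with compact support, $|I-S|\leq C\de E$. So \eqref{vortexcase} implies
$$
\Big(1-\frac CL\Big)E+\frac14\int_\Omega|\curl A'|^2\leq\frac12(L+K)S,
$$
and in particular $0<E\leq LM$. Proposition \ref{prop:mass} gives $E\geq\frac12(L-K)M$. Combining these inequalities,
\begin{equation}\label{deficit}
M-S\leq4\eta M,\qquad\int_\Omega|\curl A'|^2\leq8KM .
\end{equation}
It follows that $I\geq M/2$. Differentiating \eqref{split} along $A'+tZ$ at $t=0$, we find
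$$
\int_\Omega j\cdot Z=\int_\Omega\curl A'\cdot\curl Z-h\int_\Omega(1-|u|^2)|Z|^2\leq\int_\Omega\curl A'\cdot\curl Z .
$$
Therefore $I\leq\int_\Omega\curl A'\cdot(\curl Z+B)\leq C\sqrt{KM}$, and we conclude that $M\leq CK$.

\step{Step 3. Two fluxes are nearly integers.}
Fix $\zeta\in C_c^\infty((1,3),[0,1])$ equal to $1$ on $[\frac32,\frac52]$, and let $P_i=\int_N\zeta(\rho)\,\bar\mu\cdot\nabla\theta_i$ for $i=1,2$. We claim that there are integers $n_i$ with
\begin{equation}\label{integers}
P_i=4\pi^2n_i+O(\eta M).
\end{equation}
All the coordinate curves of $\theta_1$ and $\theta_2$ are circles of radius at least $1$, so the two cases are alike, and we treat $i=1$. Let $p(\rho,\theta_1)$ be the circulation of $\bar a$ on the circle where only $\theta_2$ varies. Integrating by parts, $P_1=\pm\iint\zeta'(\rho)\,p\,d\rho\,d\theta_1$.

Let $Q$ be either $(1,\frac32)\times(0,2\pi)$ or $(\frac52,3)\times(0,2\pi)$. Outside $\{\frac32\leq\rho\leq\frac52\}$ we have $|B|\leq1-c$, so by \eqref{deficit} the integral of $|\bar\mu|$ over that region is at most $C\eta M$. Stokes' theorem gives $\int_Q|\nabla p|\leq C\eta M$. By Poincar\'e's inequality, $\int_Q|p-p_Q|\leq C\eta M$ for a constant $p_Q$.

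Next, the circulations of $\bar a$ and $a$ on a circle differ by a mean of fluxes of $\mu$ through bands of width at most $\de$. Together with Lemma \ref{lem:quant} and \eqref{pointwise}, this gives
$$
\int_Q\dist(p,2\pi\ZZ)\leq C(\de+\ve)E\leq C\eta M .
$$
Thus $\dist(p_Q,2\pi\ZZ)\leq C\eta M$. Up to sign and an error $O(\eta M)$, $P_1$ is $2\pi$ times the difference of the two constants $p_Q$. This proves \eqref{integers}.

\step{Step 4. Contradiction.}
In $N$ we have
$$
\big|\bar\mu-|\bar\mu|\tau\big|^2=2|\bar\mu|\big(|\bar\mu|-\bar\mu\cdot\tau\big)\leq4|\bar\mu|\big(|\bar\mu|-\bar\mu\cdot B\big),
$$
so \eqref{deficit} gives $\int_N\big|\bar\mu-|\bar\mu|\tau\big|\leq4\sqrt\eta M$. The number $\Sigma=\int_N\zeta|\bar\mu|/|T|$ lies between $cM$ and $CM$. Since $T\cdot\nabla\theta_1=1$ and $T\cdot\nabla\theta_2=\sqrt2$, \eqref{integers} yields
$$
4\pi^2n_1=\Sigma+O(\sqrt\eta M),\qquad4\pi^2n_2=\sqrt2\,\Sigma+O(\sqrt\eta M).
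$$
In particular $n_1\neq0$. As $\sqrt2$ is irrational,
$$
1\leq|n_2^2-2n_1^2|\leq C\sqrt\eta\,M^2\leq CK^{\frac52}L^{-\frac12}=Cc_0^{\frac52},
$$
which is false if $c_0$ is small enough.
\end{proof}

\end{document}
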